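\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}

\begin{document}

\title{\bf Nonuniqueness beyond translations in inverse scattering with phaseless far-field data at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Translating a scatterer does not change the modulus of its far-field pattern. We study whether this is the only ambiguity when the modulus is known at one frequency for all incident and observation directions, and show that it is not. For every wave number we construct two smooth, real indices of refraction in the plane, with compactly supported contrasts, which are not congruent and have exactly the same phaseless far-field pattern. The contrasts and their supports can be arbitrarily small. In three dimensions we construct such pairs of non-absorbing impedance screens and of anisotropic media, and for these the data agree at all frequencies. We then prove that ambiguities of the same form never occur for isotropic media or sound-soft obstacles in three dimensions. Together with unitarity, this shows that phaseless data at one sufficiently low frequency determine, up to translation, every Lipschitz sound-soft obstacle and every non-absorbing medium whose contrast has a known sign. No reference scatterer or superposition of incident waves is used.
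\end{abstract}

\section{Introduction}\label{sec1}

In optics, acoustics and quantum mechanics, a distant detector usually records the intensity of a scattered wave and not its phase. For an incident plane wave with direction $d$, the quantity measured in the direction $\hat x$ is the differential cross section $|u^\infty(\hat x,d)|^2$, where $u^\infty$ is the far-field pattern. We study how much of the scatterer this quantity determines at a fixed frequency.

When the phase is available, uniqueness is classical. The far-field pattern at one frequency determines a sound-soft obstacle, and it determines a compactly supported inhomogeneity in both three and two dimensions \cite{B,CK,Kirsch,N88}. There are also uniqueness theorems for intensities measured at a finite distance from the scatterer (see, e.g., \cite{K14,N15}).

Phaseless far-field data cannot locate the scatterer, since they are invariant under translations. Kress and Rundell \cite{KR} therefore considered the recovery of the shape alone. Uniqueness is known for a small sound-soft ball \cite{LZ}, and high-frequency asymptotics recover a smooth strictly convex obstacle \cite{Majda}. Xu, Zhang and Zhang \cite{XZZ1,XZZ2} pointed out the lack of general uniqueness results for these data. Following \cite{ZZ}, they obtained uniqueness by using superpositions of two plane waves, first under a priori assumptions on the scatterer and then with a reference ball. Other results also enlarge the experiment by known sources or scatterers \cite{HNS,JLZ,ZG}. This leaves the question for the original experiment:
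\begin{center}
\emph{Does $|u^\infty(\hat x,d)|$, given for all $\hat x$ and $d$ at one frequency,\\ determine the scatterer up to translation?}
\end{center}

In physics this is the phase problem of scattering theory. Newton \cite{Newton}, Martin \cite{Martin}, and Gerber and Karplus \cite{GK} recovered the phase from unitarity under smallness conditions on the cross section, and noncentral forces were considered in \cite{G72}. Several ambiguities are known, but they do not answer the question. Crichton's examples \cite{Cr} (see also \cite{IM}) are pairs of unitary amplitudes, with no compactly supported scatterers attached to them. The ambiguities of Fourier phase retrieval \cite{NX} concern the Born approximation. In the plane, the Novikov--Veselov flow preserves the cross section \cite{N86}, \cite[Lemma 2]{N10}, but it does not preserve compact support. This restriction matters, because for Schwartz potentials even the data with phase fail to give uniqueness \cite{GN}.

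The main purpose of this paper is to answer the question in the negative. Theorem \ref{main} gives, for every wave number, two noncongruent, smooth, non-absorbing, compactly supported inhomogeneities in the plane with the same phaseless far-field pattern. They are given by a closed formula involving a free function of two variables, and the equality of the data is exact. To our knowledge these are the first such examples. Theorems \ref{screen} and \ref{aniso} give three-dimensional examples, consisting of impedance screens and of anisotropic media, whose data agree at every frequency.

We also prove two positive results for isotropic media and sound-soft obstacles in three dimensions. Theorem \ref{rigid} rules out, at every frequency, the type of ambiguity present in our examples. Theorem \ref{low} gives uniqueness up to translation at one low frequency, with no restriction on the size of the competing scatterer. For these two classes we do not settle the question at arbitrary frequencies.

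The examples rest on exchanging two first-order factors of a differential operator. This is the idea of the Darboux transformation, which is known to preserve reflected and transmitted intensities in one dimension (see, e.g., \cite{MHEC}). Its planar counterpart is the Moutard transformation \cite{NT,TT}. We also use the passage from anisotropic to isotropic equations by a change of variables, as in \cite{Syl}. The new point is to carry out these steps so that both scatterers are real, nonsingular and compactly supported. The positive results adapt the contraction argument of \cite{Martin,Newton}, the use of entire functions in \cite{IM}, and the sign argument for the far-field operator in \cite{XZZ1}.

Section \ref{sec2} describes the scattering problems and the known results that we use. The planar examples are constructed in Section \ref{sec3} and the three-dimensional ones in Section \ref{sec4}. Section \ref{sec5} contains the positive results, and Section \ref{sec6} concludes the paper.

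\section{The direct scattering problems}\label{sec2}

Let $N\in\{2,3\}$ and $k>0$. The incident wave is $u^i=e^{ikx\cdot d}$ with $d\in\Sp^{N-1}$, and the total field is $u=u^i+u^s$. The scattered field $u^s$ is always radiating, that is, it satisfies the Sommerfeld condition. Its far-field pattern is defined by
\[
u^s(x,d)=\frac{e^{ik|x|}}{|x|^{(N-1)/2}}\left\{u^\infty(\hat x,d)+O(|x|^{-1})\right\},\qquad \hat x=x/|x|,
\]
and is real-analytic in $(\hat x,d)$. We write $\Phi_k$ for the radiating solution of $(\Delta+k^2)\Phi_k=-\delta_0$ and $B_R$ for the ball $\{|x|<R\}$. If $f$ is a compactly supported distribution, then $z=\Phi_k*f$ is the unique radiating solution of $(\Delta+k^2)z=-f$, and $\pa_Nz$ has the far-field pattern $ik\hat x_Nz^\infty$.

An \emph{isotropic medium} is described by
\begin{equation}\label{med}
\Delta u+k^2nu=0\quad\text{in }\R^N,
\end{equation}
where $n\in L^\infty(\R^N)$, $\I n\ge0$, and the contrast $q=n-1$ has compact support. It is \emph{non-absorbing} if $n$ is real. Equation \eqref{med} is also the Schr\"odinger equation at energy $k^2$ with potential $-k^2q$.

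A \emph{sound-soft obstacle} is a nonempty bounded open set $D\subset\R^3$ with Lipschitz boundary and connected exterior. The total field solves $\Delta u+k^2u=0$ outside $\ov D$ and vanishes on $\pa D$.

An \emph{anisotropic medium} is described by
\begin{equation}\label{an}
\nabla\cdot(\gamma\nabla u)+(k^2-V)u=0\quad\text{in }\R^N,
\end{equation}
where $\gamma$ is a real symmetric positive definite matrix, $V$ is real, and $\gamma-I$ and $V$ are smooth with compact support.

Finally, let $\Sigma\subset\R^3$ be a finite union of disjoint closed horizontal discs, and let $\kappa\in\R$. For the \emph{impedance screen} $(\Sigma,\kappa)$ we seek $u$, belonging to $H^1(B_R\setminus\Sigma)$ for all $R$, such that
\begin{equation}\label{sc}
\Delta u+k^2u=0\ \text{ in }\R^3\setminus\Sigma,\qquad \pa_3u=\kappa u\ \text{ on both faces of each open disc}.
\end{equation}
This is the condition $\pa u/\pa\nu+\eta u=0$ with the real impedance $\eta=-\kappa$ on the upper faces and $\eta=\kappa$ on the lower faces. The rims have zero capacity, so \eqref{sc} is equivalent to
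\begin{equation}\label{scw}
\int_{\R^3\setminus\Sigma}(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx+\kappa\int_\Sigma[u\varphi]\,ds=0
\end{equation}
for all $\varphi\in H^1(\R^3\setminus\Sigma)$ with bounded support. Here $[\,\cdot\,]$ is the upper trace minus the lower trace.

Each of these problems has a unique solution, by Rellich's lemma, unique continuation and the Fredholm alternative (see \cite{CC,CK,M}). Translating a scatterer by $h$ replaces its far-field pattern by
\begin{equation}\label{tr}
e^{ikh\cdot(d-\hat x)}u^\infty(\hat x,d).
\end{equation}
Two scatterers are \emph{congruent} if an isometry of $\R^N$, possibly reversing orientation, carries one to the other. We use the following known results on data with phase.

\begin{theorem}\label{known}
For fixed $k>0$, the function $u^\infty$ on $\Sp^{N-1}\times\Sp^{N-1}$ determines
\begin{enumerate}
\item[(a)] a smooth isotropic medium among such media, if $N=2$ \cite{B};
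\item[(b)] an isotropic medium among such media, if $N=3$ \cite{N88}, \cite[Theorem 6.26]{Kirsch};
\item[(c)] a sound-soft obstacle among such obstacles \cite[Chapter 5]{CK}, \cite{Ramm}.
\end{enumerate}
\end{theorem}

\section{Nonuniqueness for inverse medium scattering in two dimensions}\label{sec3}

\begin{theorem}\label{main}
Let $k>0$, let $B\subset\R^2$ be an open disc, and let $j\in\mathbb N$ and $\eps>0$. There are real indices of refraction $n_+$ and $n_-$, with $n_\pm-1\in C_c^\infty(B)$ and $\|n_\pm-1\|_{C^j}<\eps$, which are not congruent and whose far-field patterns satisfy
\[
|u_+^\infty(\hat x,d)|=|u_-^\infty(\hat x,d)|\qquad\forall\,\hat x,d\in\Sp^1.
\]
\end{theorem}

We first find pairs of anisotropic media with the same data. We then choose a pair that one compactly supported change of variables makes isotropic.

\subsection{Some lemmas}

Fix $\kappa>0$ and put
\[
b(\theta)=\frac{\kappa+ik\theta_N}{\kappa-ik\theta_N},\qquad\theta\in\Sp^{N-1},
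\]
so that $|b|=1$. For a real function $m\in C_c^\infty(\R^N)$ with $m>-1$, set
\begin{equation}\label{pair}
\gamma=\operatorname{diag}(1,\dots,1,1+m),\qquad V_\pm=\kappa^2m\pm\kappa\,\pa_Nm .
\end{equation}

\begin{lemma}\label{swap}
For every $k>0$, the far-field patterns of the media $(\gamma,V_+)$ and $(\gamma,V_-)$ satisfy
\begin{equation}\label{key}
u_+^\infty(\hat x,d)=\frac{b(\hat x)}{b(d)}\,u_-^\infty(\hat x,d)\qquad\forall\,\hat x,d\in\Sp^{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
With the coefficients \eqref{pair}, equation \eqref{an} reads
\begin{equation}\label{fac}
(\Delta+k^2)u_\pm+(\pa_N\pm\kappa)\big(m\,(\pa_N\mp\kappa)u_\pm\big)=0 .
\end{equation}
Let $u_+$ be the total field, and put $f=m(\pa_N-\kappa)u_+$ and $z=\Phi_k*f$. Then $u_+^s=(\pa_N+\kappa)z$. Define
\begin{equation}\label{U}
U=\frac{u^i}{\kappa+ikd_N}+z,\qquad v=(\pa_N-\kappa)U .
\end{equation}
We have $u_+=(\pa_N+\kappa)U$, and hence $(\pa_N-\kappa)u_+=(\pa_N+\kappa)v$. It follows that
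\[
(\Delta+k^2)U=-f=-m(\pa_N+\kappa)v .
\]
Applying $\pa_N-\kappa$ shows that $v$ solves \eqref{fac} with the lower signs. Moreover
\[
-b(d)v=u^i+b(d)(\kappa-\pa_N)z,
\]
and the last term is radiating. Thus $u_-=-b(d)v$. The far-field patterns are
\[
u_+^\infty=(\kappa+ik\hat x_N)z^\infty,\qquad u_-^\infty=b(d)(\kappa-ik\hat x_N)z^\infty,
\]
which gives \eqref{key}.
\end{proof}

For the rest of this section $N=2$. An \emph{orthogonal net} is a smooth diffeomorphism $\Psi=(X,Y)$ of $\R^2$ which is the identity outside a compact set and satisfies $\nabla X\cdot\nabla Y=0$. Given an orthogonal net, we put $s=(|\nabla Y|/|\nabla X|)^{1/2}$ and define $n_\pm$ by
\begin{equation}\label{npm}
k^2n_\pm=(k^2+\kappa^2)|\nabla X|^2-\kappa^2|\nabla Y|^2-\frac{\Delta s}{s}\mp2\kappa\,\Delta Y .
\end{equation}
These functions are real and smooth. They equal $1$ on every open set where $\Psi$ is the identity.

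\begin{lemma}\label{iso}
For every orthogonal net, the far-field patterns of the isotropic media \eqref{npm} satisfy \eqref{key}.
\end{lemma}

\begin{proof}
Define $m$ by $(1+m)\circ\Psi=s^4$. Then $m\in C_c^\infty(\R^2)$ and $m>-1$. Let $\gamma$ and $V_\pm$ be given by \eqref{pair}. Put $a=|\nabla X|$, so that $|\nabla Y|=as^2$ and $\det D\Psi=a^2s^2$. By orthogonality, for smooth $u$ and $\varphi$,
\[
s^2\,\nabla(u\circ\Psi)\cdot\nabla(\varphi\circ\Psi)=a^2s^2\,(\gamma\nabla u\cdot\nabla\varphi)\circ\Psi .
\]
Integrating this for compactly supported $\varphi$ and changing variables, we obtain
\begin{equation}\label{cov}
\nabla\cdot\big(s^2\nabla(u\circ\Psi)\big)=a^2s^2\,\big(\nabla\cdot(\gamma\nabla u)\big)\circ\Psi .
\end{equation}
Let $u_\pm$ be the total fields for $(\gamma,V_\pm)$, and let $w_\pm=s\,(u_\pm\circ\Psi)$. Since $\nabla\cdot(s^2\nabla(w/s))=s\Delta w-w\Delta s$, identity \eqref{cov} gives
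\begin{equation}\label{weq}
\Delta w_\pm+\Big(a^2(k^2-V_\pm\circ\Psi)-\frac{\Delta s}{s}\Big)w_\pm=0 .
\end{equation}

We now compute the coefficient. First, $a^2\,(m\circ\Psi)=|\nabla Y|^2-|\nabla X|^2$. Next, write $\mu=a^2\,(\pa_2m)\circ\Psi$. Taking $u(y)=y_2$ in \eqref{cov} gives
\[
s^2\Delta Y+\nabla(s^2)\cdot\nabla Y=s^2\mu .
\]
The chain rule and orthogonality give $\nabla(s^4)\cdot\nabla Y=|\nabla Y|^2(\pa_2m)\circ\Psi=s^4\mu$, that is, $\nabla(s^2)\cdot\nabla Y=s^2\mu/2$. Hence $\mu=2\Delta Y$, and the coefficient in \eqref{weq} is $k^2n_\pm$.

Outside a compact set $w_\pm=u_\pm$. Thus $w_\pm$ is the total field for $n_\pm$ and has the same far-field pattern as $u_\pm$. Lemma \ref{swap} completes the proof.
\end{proof}

It is easy to find orthogonal coordinates near the Cartesian ones. The difficulty is to make both coordinates Cartesian outside a compact set. A reflection symmetry achieves this.

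\begin{lemma}\label{net}
Let $g\in C_c^\infty((-r,r)^2)$ be real and odd in $x_1$, with $\pa_1g>-1$. There is an orthogonal net $\Psi$ with $X=x_1+g$ which is the identity outside $[-r,r]^2$. If $g$ is replaced by $\delta g$, then $\Psi$ tends to the identity in $C^\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The function $v=\pa_2X/\pa_1X$ is smooth, odd in $x_1$ and supported in $(-r,r)^2$. Let $y(x_1,t)$ solve
\[
\frac{\pa y}{\pa x_1}=v(x_1,y),\qquad y(-r,t)=t .
\]
The function $y(-x_1,t)$ solves the same differential equation and has the same value at $x_1=0$. Hence $y$ is even in $x_1$, and so $y(x_1,t)=t$ for $|x_1|\ge r$. The same equality holds for $|t|\ge r$.

For each $x_1$, the map $t\mapsto y(x_1,t)$ is an increasing diffeomorphism of $\R$. Let $Y(x_1,\cdot)$ be its inverse. Then $Y$ is smooth, $\pa_2Y>0$, and $Y=x_2$ outside $[-r,r]^2$. Differentiating $Y(x_1,y(x_1,t))=t$ gives $\pa_1Y+v\,\pa_2Y=0$, which means that $\nabla X\cdot\nabla Y=0$. Also
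\[
\det D\Psi=(1+v^2)\,\pa_1X\,\pa_2Y>0 .
\]
Along each curve $Y=t$, the function $X$ has derivative $(1+v^2)\pa_1X>0$ with respect to $x_1$ and runs from $-\infty$ to $\infty$. Therefore $\Psi$ is bijective. The last assertion follows from the smooth dependence of $y$ on $\delta$.
\end{proof}

\begin{lemma}\label{notr}
If an orthogonal net is not the identity, then $n_\pm\not\equiv1$, and $n_+$ is not a translate of $n_-$.
\end{lemma}

\begin{proof}
Suppose that $n_+=n_-$. Then $Y-x_2$ is harmonic with compact support, so $Y=x_2$. Orthogonality gives $\pa_2X=0$, and so $X=x_1$, contrary to the assumption. Thus $n_+\ne n_-$.

By \eqref{key}, if one of the two far-field patterns vanished identically then both would, and Theorem \ref{known}(a) would give $n_+=n_-$. Hence $n_\pm\not\equiv1$, and by analyticity $u_-^\infty\ne0$ on a dense set. If $n_+$ were the translate of $n_-$ by $h$, then \eqref{tr} and \eqref{key} would show that $b(\theta)e^{ikh\cdot\theta}$ is constant on $\Sp^1$. Put $\theta=(\cos t,\sin t)$. The exponential is an entire function of $t$ without zeros, whereas $b$ has poles. This is a contradiction.
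\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose noncollinear points $z_1,z_2,z_3\in B$ whose three mutual distances are different. Choose $r>0$ so small that these distances exceed $6r$ and the squares $z_l+[-r,r]^2$ lie in $B$. Let $\Psi_0$ be the net given by Lemma \ref{net} for $\delta g$, where $g\not\equiv0$, and let $q_\pm$ be the contrasts obtained from $\Psi_0$ by \eqref{npm}. By Lemma \ref{notr}, $q_\pm\not\equiv0$. The map
\[
\Psi(x)=x+\sum_{l=1}^3(\Psi_0-\mathrm{id})(x-z_l)
\]
is again an orthogonal net, and it yields
\[
n_\pm(x)=1+\sum_{l=1}^3q_\pm(x-z_l).
\]
For small $\delta>0$ we have $\|n_\pm-1\|_{C^j}<\eps$. By Lemma \ref{iso}, $|u_+^\infty|=|u_-^\infty|$.

Suppose that $n_-=n_+\circ T$ for an isometry $T$. Two points of the support of $n_\pm-1$ lie in the same square if and only if their distance is less than $3r$. Hence $T$ maps the three pieces of $n_--1$ to the three pieces of $n_+-1$. Let $c_\pm$ be the centroid of the measure $|q_\pm|\,dx$. Then $T(z_l+c_-)=z_{\pi(l)}+c_+$ for a permutation $\pi$. Since the three distances are different, $\pi$ is the identity. So $T$ agrees with a translation at three noncollinear points, and is therefore a translation. This contradicts Lemma \ref{notr}. \qed

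\begin{remark}
By \eqref{key}, the two media also have the same complex forward amplitude $u^\infty(d,d)$. Their scattering operators are unitarily equivalent, so the phase shifts coincide as well. The ambiguity therefore persists when these quantities are added to the data.
\end{remark}

\begin{remark}\label{evan}
Let $p=\sqrt{k^2+\kappa^2}$. By \eqref{fac} and the proof of Lemma \ref{iso}, the function $s\,e^{ipX\pm\kappa Y}$ solves \eqref{med} with $n=n_\pm$. Thus $n_\pm$ does not scatter the evanescent wave $e^{ipx_1\pm\kappa x_2}$. For the net obtained from $\delta g$, with $g=\pa_1\psi$ and $\psi\in C_c^\infty(\R^2)$, formula \eqref{npm} gives
\[
k^2(n_\pm-1)=\frac\delta2\big((\Delta\pm2\kappa\pa_2)^2+4p^2\pa_1^2\big)\psi+O(\delta^2).
\]
The leading terms are a differential operator and its adjoint applied to the same function. This is a known ambiguity of Fourier phase retrieval \cite[Theorem 3.3]{NX}. For this operator, \eqref{npm} continues that ambiguity to all orders of multiple scattering.
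\end{remark}

\section{Nonuniqueness for screens and anisotropic media in three dimensions}\label{sec4}

The scatterers in this section do not depend on $k$, and their phaseless data agree at all frequencies. We keep $\kappa>0$ and the function $b$, now with $N=3$.

\begin{theorem}\label{screen}
The far-field patterns $u_\pm^\infty$ of the screens $(\Sigma,\pm\kappa)$ satisfy \eqref{key} for every $k>0$. In particular, their moduli agree for all $k$, $\hat x$ and $d$. If $\Sigma$ consists of two discs with different radii at different heights, the two screens are not congruent.
\end{theorem}

\begin{proof}
Let $u_+$ be the total field for $(\Sigma,\kappa)$, and let $\delta_\Sigma$ be the surface measure on $\Sigma$. Taking $\varphi\in C_c^\infty(\R^3)$ in \eqref{scw} and integrating by parts, we find
\[
(\Delta+k^2)u_+=(\pa_3+\kappa)\big([u_+]\delta_\Sigma\big)
\]
in the sense of distributions on $\R^3$. Hence $u_+^s=(\pa_3+\kappa)z$ with $z=-\Phi_k*([u_+]\delta_\Sigma)$. This single-layer potential belongs to $H^1_{\rm loc}(\R^3)$. By elliptic regularity, $u_+$ is smooth up to each face of the open discs, and then so is $z$.

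Define $U$ and $v$ by \eqref{U}. Then $v=u_+-2\kappa U$ belongs to $H^1(B_R\setminus\Sigma)$ for all $R$ and solves the Helmholtz equation off $\Sigma$. On both faces,
\[
(\pa_3+\kappa)v=(\pa_3-\kappa)u_+=0 .
\]
Thus $u_-=-b(d)v$, and \eqref{key} follows as in Lemma \ref{swap}.

In the case of two discs, an isometry between the screens must fix both centers, and its linear part must send $e_3$ to $\pm e_3$. The centers have different heights, so the sign is $+$. Upper faces are then mapped to upper faces, on which the two screens have opposite impedances. Hence no such isometry exists.
\end{proof}

For anisotropic media, even the data with phase are invariant under changes of variables that are the identity near infinity. To show that the next examples are not of this kind, we compare their complex far-field patterns.

\begin{theorem}\label{aniso}
Let $0\le m_0\in C_c^\infty(\R^3)$ be invariant under no isometry except the identity, and let $m=\delta m_0$ with $\delta>0$. The media \eqref{pair} have the same phaseless far-field patterns for all $k>0$. For fixed $k$ and all sufficiently small $\delta$, there are no orthogonal matrix $O$ and vector $h$ such that
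\begin{equation}\label{eqv}
u_-^\infty(\hat x,d)=e^{ikh\cdot(d-\hat x)}u_+^\infty(O\hat x,Od)\qquad\forall\,\hat x,d\in\Sp^2 .
\end{equation}
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{swap}. By \eqref{fac}, $u_\pm^s=(\pa_3\pm\kappa)\Phi_k*f_\pm$, where
\[
f_\pm=\delta m_0\big((ikd_3\mp\kappa)u^i+(\pa_3^2-\kappa^2)\Phi_k*f_\pm\big).
\]
The operator $f\mapsto(\pa_3^2-\kappa^2)\Phi_k*f$ is bounded on $L^2(B_R)$. With $\widehat m_0(\xi)=\int e^{-ix\cdot\xi}m_0\,dx$, the Neumann series gives
\[
\delta^{-1}u_\pm^\infty(\hat x,d)\longrightarrow-\frac1{4\pi}(\kappa\pm ik\hat x_3)(\kappa\mp ikd_3)\,\widehat m_0\big(k(\hat x-d)\big)
\]
in $C^1(\Sp^2\times\Sp^2)$ as $\delta\to0$. The limits do not vanish at $\hat x=d$.

Suppose that \eqref{eqv} holds along a sequence $\delta\to0$, with $O$ and $h$ depending on $\delta$. Differentiating in $\hat x$ at $\hat x=d$ shows that $h$ stays bounded. So \eqref{eqv} holds for the two limits, with some $O$ and $h$. Setting $\hat x=d$ gives $(Od)_3^2=d_3^2$ for all $d$, that is, $O^Te_3=\pm e_3$.

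If $O^Te_3=-e_3$, we obtain $\widehat m_0(\xi)=e^{-ih\cdot\xi}\widehat m_0(O\xi)$ for $|\xi|\le2k$, and then for all $\xi$ by analyticity. This is a nontrivial symmetry of $m_0$, which is excluded.

If $O^Te_3=e_3$, we obtain $b(\hat x)/b(d)=G(\hat x-d)$ near $\hat x=d$, with $G$ smooth near $0\in\R^3$. Write $b(\theta)=e^{i\beta(\theta_3)}$ with $\beta(t)=2\arctan(kt/\kappa)$. Tangential differentiation shows that $i\beta'(d_3)e_3-\nabla G(0)$ is a multiple of $d$ for every $d\in\Sp^2$. The choice $d=e_3$ shows that $\nabla G(0)$ is a multiple of $e_3$. The choices $d\ne\pm e_3$ then show that $\beta'$ is constant on $(-1,1)$, which is false.
\end{proof}

\section{Uniqueness for inverse obstacle and medium scattering in three dimensions}\label{sec5}

In this section $N=3$, and a \emph{scatterer} is a sound-soft obstacle or an isotropic medium with $n\not\equiv1$. In all the examples above, the two far-field patterns differ by a factor $b(\hat x)/b(d)$. For the present scatterers such a factor can only come from a translation.

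\begin{theorem}\label{rigid}
Let $k>0$ be arbitrary. Let $u_1^\infty$ and $u_2^\infty$ belong to two sound-soft obstacles or to two isotropic media, which may be absorbing. If
\[
u_2^\infty(\hat x,d)=e^{i\lambda(\hat x)-i\lambda(d)}u_1^\infty(\hat x,d)\qquad\forall\,\hat x,d\in\Sp^2
\]
for a real continuous function $\lambda$, then the two scatterers are translates of each other.
\end{theorem}

At low frequencies, unitarity reduces the phaseless problem to this situation.

\begin{theorem}\label{low}
There is an absolute constant $c_0>0$ with the following property. Suppose that, for one $k>0$, two scatterers satisfy
\[
|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|\qquad\forall\,\hat x,d\in\Sp^2 .
\]
\begin{enumerate}
\item[(i)] Let them be sound-soft obstacles $D_1,D_2$, where $D_1$ lies in a ball of radius $R$ with $kR\le c_0$. Then $D_2$ is a translate of $D_1$.
\item[(ii)] Let them be non-absorbing media with contrasts $q_1,q_2$, where $q_1$ is supported in a ball of radius $R$ and, for some $M\ge1$,
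\[
\|q_1\|_\infty\le M,\qquad\int|q_1|\,dx\le M\Big|\int q_1\,dx\Big|,\qquad MkR\le c_0 .
\]
Then either $q_2$ is a translate of $q_1$, or $-\ov{u_2^\infty}$ is the far-field pattern of a translate of $q_1$. The second case is impossible if $q_1,q_2\ge0$, if $q_1,q_2\le0$, or if $\Rt u_1^\infty(d_0,d_0)$ and $\Rt u_2^\infty(d_0,d_0)$ have the same sign for one $d_0\in\Sp^2$.
\end{enumerate}
\end{theorem}

\subsection{Some lemmas}

Let $Q=\{\theta\in\C^3:\theta\cdot\theta=1\}$. This is a connected complex surface, and a holomorphic function on $Q$ that vanishes on $\Sp^2$ vanishes identically. On $Q$ we have $|\theta|^2=1+2|\I\theta|^2$.

For $\omega\in Q$, the function $e_\omega(x)=e^{ik\omega\cdot x}$ solves the Helmholtz equation. The corresponding scattered field $u^s(\cdot,\omega)$ depends holomorphically on $\omega$. By Green's representation of the far-field pattern \cite[(2.14)]{CK}, the function $A=ku^\infty$ extends holomorphically to $Q\times Q$, with
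\begin{equation}\label{type}
|A(\theta,\omega)|\le Ce^{C(|\theta|+|\omega|)} .
\end{equation}
The reciprocity relation $A(\theta,\omega)=A(-\omega,-\theta)$ extends to $Q\times Q$. For sound-soft obstacles and non-absorbing media, Green's formula also gives the unitarity relation (see \cite{CK,Kirsch})
\begin{equation}\label{unit}
A(\theta,\omega)-\ov{A(\omega,\theta)}=2i\int_{\Sp^2}A(\theta,\zeta)\ov{A(\omega,\zeta)}\,d\sigma(\zeta),\qquad\theta,\omega\in\Sp^2,
\end{equation}
where $\sigma$ is the surface measure normalized to have total mass one.

For $z\in\C\setminus\{0\}$ put $\rho(z)=\max(|z|,|z|^{-1})$. A great circle $e\cos t+e'\sin t$, with $e,e'$ orthonormal, extends through $z=e^{it}$ to the curve
\begin{equation}\label{circ}
\theta(z)=\frac{z+z^{-1}}2\,e+\frac{z-z^{-1}}{2i}\,e'\in Q,\qquad|\theta(z)|\le\rho(z).
\end{equation}
A holomorphic function $f$ on $\C\setminus\{0\}$ has \emph{order at most one} if $\log|f|\le C_\alpha\rho^\alpha$ for all $\alpha>1$. As for entire functions, the minimum modulus theorem shows that a holomorphic quotient of two such functions has order at most one.

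\begin{lemma}\label{had}
Let $f$ have order at most one, and let its zeros $z_l$, counted with multiplicity, satisfy $\rho(z_l)\ge2$. Suppose that $f$ has a continuous logarithm on $|z|=1$. Then there are constants $\alpha_0,\alpha_1,\alpha_{-1}$ such that
\[
|\log f(z)-\alpha_0-\alpha_1z-\alpha_{-1}z^{-1}|\le\sum_l\rho(z_l)^{-2},\qquad|z|=1 .
\]
\end{lemma}

\begin{proof}
The logarithm extends holomorphically to $1/2<|z|<2$. Splitting its Laurent series, we write $f(z)=g_1(z)g_2(1/z)$, where $g_1,g_2$ are holomorphic and have no zeros in $|z|<2$. This identity extends $g_1$ and $g_2$ to entire functions of order at most one. Apply Hadamard's factorization theorem to both, and use $|\log((1-w)e^w)|\le|w|^2$ for $|w|\le1/2$.
\end{proof}

\begin{lemma}\label{aff}
Let $\delta\ge0$ and $\phi:\Sp^2\to\R$. Suppose that on each great circle $\phi$ differs by at most $\delta$ from some affine function. Then on $\Sp^2$ it differs by at most $4\delta$ from one affine function.
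\end{lemma}

\begin{proof}
After subtracting an affine function of $(\theta_1,\theta_2)$ and a multiple of $\theta_3$, we may assume that $|\phi|\le\delta$ on the equator and that $\phi(e_3)=\phi(-e_3)$. Let $e$ lie on the equator, and let $\alpha_0+\alpha_1\cos t+\alpha_2\sin t$ approximate $\phi$ on the circle $e\cos t+e_3\sin t$. Evaluation at $\pm e$ and $\pm e_3$ gives $|\alpha_0\pm\alpha_1|\le2\delta$ and $|\alpha_2|\le\delta$. Hence $|\phi|\le4\delta$ on this circle, and these circles cover $\Sp^2$.
\end{proof}

The examples of Section \ref{sec3} are tied to complex plane waves that are not scattered (Remark \ref{evan}). The next lemma shows that the present scatterers have few such waves.

\begin{lemma}\label{disc}
For every scatterer and every $k>0$, the set $Z=\{\omega\in Q:A(\cdot,\omega)\equiv0\}$ is a closed discrete subset of $Q$.
\end{lemma}

\begin{proof}
For $\omega\in Z$, Rellich's lemma shows that $u^s(\cdot,\omega)$ vanishes outside a fixed ball $B_R$. For an obstacle it then vanishes in the whole exterior, so that $e_\omega=0$ on $\pa D$. This is impossible, and $Z$ is empty.

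For a medium and $\omega\in Z$, put $\tau=k\I\omega$ and $v=e^{\tau\cdot x}u^s(\cdot,\omega)$. Then $v\in H^2(\R^3)$ is supported in $\ov{B_R}$, and
\[
(\Delta+|\tau|^2-2\tau\cdot\nabla)v=-k^2nv-k^2q\,e^{ik\Rt\omega\cdot x}.
\]
The imaginary part of the symbol on the left is $-2\tau\cdot\xi$. Plancherel's theorem and the Poincar\'e inequality in the direction $\tau$ therefore give
\[
|\tau|\,\|v\|_{L^2}\le C\|\tau\cdot\nabla v\|_{L^2}\le C'(\|v\|_{L^2}+1).
\]
Let $r_\omega=e_{-\omega}u^s(\cdot,\omega)\in L^2(B_R)$. This depends holomorphically on $\omega\in Q$, and $|r_\omega|=|v|$. Hence $\|r_\omega\|_{L^2}\to0$ as $|\omega|\to\infty$ in $Z$.

The set $Z$ is analytic. Suppose that it has an irreducible component $W$ of positive dimension. Then $W$ is closed and unbounded in $\C^3$. For each $g\in L^2(B_R)$, the holomorphic function $\int r_\omega g\,dx$ tends to zero at infinity on $W$, so it vanishes on $W$ by the maximum principle. Thus $u^s(\cdot,\omega)=0$ for $\omega\in W$. The equation now gives $q=0$, a contradiction.
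\end{proof}

\begin{lemma}\label{gauge}
Let $A_1$ belong to a scatterer, and let $A_2$ be any holomorphic function on $Q\times Q$ satisfying \eqref{type}. If $A_2=e^{i\lambda(\theta)-i\lambda(\omega)}A_1$ on $\Sp^2\times\Sp^2$, with $\lambda$ real and continuous, then $\lambda$ is affine.
\end{lemma}

\begin{proof}
For $\omega\in\Sp^2$, consider the holomorphic function
\[
E_\omega(\theta)=e^{i\lambda(\omega)}\frac{A_2(\theta,\omega)}{A_1(\theta,\omega)}
\]
on the open set $\{\theta\in Q:A_1(\theta,\omega)\ne0\}$. It equals $e^{i\lambda(\theta)}$ at real points. After clearing denominators, the identity $E_\omega=E_{\omega'}$ holds on $\Sp^2$ and hence on $Q$. By reciprocity, these open sets cover $Q\setminus(-Z)$, where $Z$ is the set of Lemma \ref{disc} for $A_1$. So the functions $E_\omega$ define one holomorphic function $E$ on $Q\setminus(-Z)$.

Isolated singularities are removable on a complex surface. Thus $E$ is holomorphic on $Q$, and $E=e^{i\lambda}$ on $\Sp^2$. The identity $E(\theta)\ov{E(\ov\theta)}=1$ extends from $\Sp^2$ to $Q$, so $E$ has no zeros.

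Consider a curve \eqref{circ}. It is not contained in $-Z$, so some $A_1(\cdot,\omega)$ with $\omega\in\Sp^2$ does not vanish identically on it. By \eqref{type}, $E(\theta(z))$ then has order at most one. Lemma \ref{had}, with no zeros, shows that $\lambda$ is affine on each great circle. Lemma \ref{aff} with $\delta=0$ completes the proof.
\end{proof}

The removal of isolated singularities is the step that fails in the plane, where the analogue of $Q$ is a curve and $b$ does have poles.

\begin{lemma}\label{phase}
There is an absolute constant $\eps_0>0$ with the following property. Let $A_1,A_2$ be holomorphic on $Q\times Q$, satisfy \eqref{type} and \eqref{unit}, and have the same modulus on $\Sp^2\times\Sp^2$. Suppose that for some real $c\ne0$ and some $0<\eps\le\eps_0$,
\begin{equation}\label{near}
|c^{-1}A_1(\theta,\omega)-1|\le\eps\ell e^{\eps\ell}\quad\text{on }Q\times Q,\qquad\ell=|\theta|+|\omega| .
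\end{equation}
Then, on $\Sp^2\times\Sp^2$, either $A_2$ or $-\ov{A_2}$ equals $e^{i\lambda(\theta)-i\lambda(\omega)}A_1$ for a real continuous function $\lambda$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. In particular, they do not depend on the constant in \eqref{type}.

\emph{Step 1: the forward direction.} On $\Sp^2\times\Sp^2$ we have $A_1=c(1+O(\eps))$. By \eqref{unit},
\[
\I A_j(\theta,\theta)=\int_{\Sp^2}|A_j(\theta,\zeta)|^2\,d\sigma(\zeta),\qquad j=1,2.
\]
For $j=1$ this gives $c^2=O(\eps|c|)$, so $c=O(\eps)$. It also shows that $A_1(\theta,\theta)$ and $A_2(\theta,\theta)$ have the same imaginary part. Their moduli agree, so $\Rt A_2(\theta,\theta)=\pm\Rt A_1(\theta,\theta)\ne0$, and by continuity the sign is constant. The function $-\ov{A_2(\ov\theta,\ov\omega)}$ satisfies the same hypotheses as $A_2$, so we may assume that the sign is $+$. Since $\Sp^2\times\Sp^2$ is simply connected, we can write
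\[
A_2=e^{i\phi}A_1,\qquad\phi\text{ real and continuous},\qquad\phi(\theta,\theta)=0 .
\]

\emph{Step 2: a bound on the phase.} We claim that for some $a\in\R^3$,
\begin{equation}\label{apr}
\phi(\theta,\omega)=a\cdot(\theta-\omega)+O(\eps).
\end{equation}
Let each of $\theta(z)$ and $\omega(z)$ be either a curve \eqref{circ} or a constant point of $\Sp^2$, and put $f_j(z)=c^{-1}A_j(\theta(z),\omega(z))$. By \eqref{near}, $|f_1-1|\le2\eps\rho e^{2\eps\rho}$. Thus $f_1$ has no zeros with $\rho\le1/(4\eps)$, and $\log|f_1|\le4\eps\rho$.

Let $J(r)$ be the mean of $\log|f_1|$ over $|z|=r$, and let $\mathcal N(r)$ count the zeros of $f_1$ with $\rho\le r$. Since $J(1)=O(\eps)$, Jensen's formula for an annulus gives
\[
\int_1^r\frac{\mathcal N(t)}t\,dt=J(r)+J(1/r)-2J(1)\le C\eps r,\qquad r\ge1 .
\]
Hence $\mathcal N(r)\le C\eps r$, and the zeros of $f_1$ satisfy
\[
\sum_l\rho(z_l)^{-2}=2\int_{1/(4\eps)}^\infty\frac{\mathcal N(r)}{r^3}\,dr\le C\eps^2 .
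\]
The equality $|f_1|=|f_2|$ on the unit circle extends to
\[
f_2(z)\ov{f_2(1/\ov z)}=f_1(z)\ov{f_1(1/\ov z)} .
\]
Since $\rho(1/\ov z)=\rho(z)$, the zeros of $f_2$ also satisfy $\rho>1/(4\eps)$ and $\sum\rho^{-2}\le2C\eps^2$. On the unit circle $f_2$ has the continuous logarithm $\log f_1+i\phi$, with $\log f_1=O(\eps)$. By Lemma \ref{had}, the function $\phi(\theta(e^{it}),\omega(e^{it}))$ differs by $O(\eps)$ from a real trigonometric polynomial of degree at most one.

First keep one variable constant. Let $\Pi_\theta$ and $\Pi_\omega$ be the $L^2$ projections onto affine functions of the indicated variable. They are bounded in the maximum norm, so Lemma \ref{aff} gives $\phi-\Pi_\theta\phi=O(\eps)$ and $\phi-\Pi_\omega\phi=O(\eps)$. Therefore
\[
\phi=\Pi_\theta\Pi_\omega\phi+O(\eps)=\alpha+a\cdot\theta+a'\cdot\omega+\theta\cdot L\omega+O(\eps)
\]
for a number $\alpha$, vectors $a,a'$ and a matrix $L$. Next take $\theta=e\cos t+e'\sin t$ and $\omega=w\cos t\pm w'\sin t$ for two orthonormal pairs. The coefficient of $\cos2t$ must be $O(\eps)$, so $e\cdot Lw\mp e'\cdot Lw'=O(\eps)$ for both signs. Thus $L=O(\eps)$. Finally, $\phi(\theta,\theta)=0$ gives $\alpha=O(\eps)$ and $a+a'=O(\eps)$. This proves \eqref{apr}.

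\emph{Step 3: unitarity.} Write $\phi=\phi_s+\phi_a$, where $\phi_s$ is symmetric and $\phi_a$ is antisymmetric in $(\theta,\omega)$. Put
\[
\lambda(\theta)=\int_{\Sp^2}\phi_a(\theta,\zeta)\,d\sigma(\zeta),\qquad
p(\theta,\omega)=\phi_a(\theta,\omega)-\lambda(\theta)+\lambda(\omega),\qquad\psi=\phi_s+p .
\]
Then $\int\lambda\,d\sigma=0$, the function $p$ is antisymmetric, and $\int p(\theta,\zeta)\,d\sigma(\zeta)=0$. By \eqref{apr}, both $\phi_s$ and $p$ are $O(\eps)$.

Relation \eqref{unit} is preserved under multiplication by $e^{-i\lambda(\theta)+i\lambda(\omega)}$, so it holds for $e^{i\psi}A_1$. Multiply that relation by $e^{-ip(\theta,\omega)}$ and subtract \eqref{unit} for $A_1$. With $\phi_s=\phi_s(\theta,\omega)$, the result is
\[
A_1(\theta,\omega)(e^{i\phi_s}-1)-\ov{A_1(\omega,\theta)}(e^{-i\phi_s}-1)
=2i\int_{\Sp^2}A_1(\theta,\zeta)\ov{A_1(\omega,\zeta)}\,(e^{i\chi}-1)\,d\sigma(\zeta),
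\]
where $\chi=\psi(\theta,\zeta)-\psi(\omega,\zeta)-p(\theta,\omega)$. The left side is $2ic\,\phi_s(1+O(\eps))$. Since $\int\chi\,d\sigma(\zeta)=-p(\theta,\omega)+O(\|\phi_s\|_\infty)$, the right side is
\[
2ic^2\big(-ip(\theta,\omega)+O(\|\phi_s\|_\infty+\eps\|p\|_\infty)\big).
\]
Dividing by $2ic^2$ and using $c=O(\eps)$, we obtain
\[
\|c^{-1}\phi_s+ip\|_\infty\le C\eps\big(\|c^{-1}\phi_s\|_\infty+\|p\|_\infty\big).
\]
The functions $c^{-1}\phi_s$ and $p$ are real. For small $\eps_0$ they must therefore both vanish, and so $\phi=\lambda(\theta)-\lambda(\omega)$.
\end{proof}

The last two lemmas use the single-layer operators $S_k,S_0:H^{-1/2}(\pa D)\to H^{1/2}(\pa D)$ with kernels $\Phi_k$ and $\Phi_0=1/(4\pi|x|)$. Let $\langle\cdot,\cdot\rangle$ be the bilinear duality pairing. The operator $S_0$ is coercive and $S_k-S_0$ is compact \cite{M}. We regard $\mu\in H^{-1/2}(\pa D)$ as a distribution on $\R^3$ and use the equivalent norm
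\[
\|\mu\|^2=\langle\mu,\ov{S_0\mu}\rangle=\|\nabla\Phi_0*\mu\|_{L^2(\R^3)}^2=(2\pi)^{-3}\int|\widehat\mu(\xi)|^2|\xi|^{-2}\,d\xi .
\]
With the dual norm $\|\cdot\|_*$ on $H^{1/2}(\pa D)$, the operator $S_0$ is an isometry.

\begin{lemma}\label{swave}
Suppose that the first scatterer satisfies the hypotheses of Theorem \ref{low}, with the ball centered at the origin. If $c_0$ is small enough, then \eqref{near} holds with $\eps=Cc_0$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $A=ku^\infty$ is invariant under the scaling $x\mapsto x/R$, $k\mapsto kR$. So we assume that $R=1$, and we omit the index $1$.

For a medium, the total field solves $u=e_\omega+Ku$ with $Ku=k^2\Phi_k*(qu)$, and
\[
A(\theta,\omega)=\frac{k^3}{4\pi}\int q\,e_{-\theta}\,u\,dx .
\]
On $L^\infty(B_1)$ we have $\|K\|\le k^2M/2\le k/2\le1/2$ if $c_0\le1$. Hence $|u-e_\omega|\le ke^{k|\omega|}$ and $|e_{-\theta}u-1|\le2k\ell e^{k\ell}$ in $B_1$. This gives \eqref{near} with $c=(k^3/4\pi)\int q\,dx$ and any $\eps\ge2Mk$.

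For an obstacle we need estimates that do not depend on its shape. Fix $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$. Let $v_0=\Phi_0*S_0^{-1}1$, and let
\[
\mathcal C=\langle S_0^{-1}1,1\rangle=\|1\|_*^2=\|\nabla v_0\|_{L^2}^2>0
\]
be the capacity of $D$. For $v\in H^1(\R^3)$ we have $\langle\mu,v\rangle=\int\nabla(\Phi_0*\mu)\cdot\nabla v\,dx$, so $\|v|_{\pa D}\|_*\le\|\nabla v\|_{L^2}$. Take $v=\chi gv_0$, which equals $g$ on $\pa D$. Hardy's inequality gives $\|v_0\|_{L^2(B_4)}\le8\|\nabla v_0\|_{L^2}$, and so
\begin{equation}\label{cap}
\|g\|_*\le C\,\mathcal C^{1/2}\|g\|_{C^1(B_4)} .
\end{equation}
Next, $S_k-S_0$ is convolution with $P=\chi(\Phi_k-\Phi_0)$. We have $\Delta(\Phi_k-\Phi_0)=-k^2\Phi_k$, and both $\Phi_k-\Phi_0$ and its gradient are $O(k)$. Hence $\|\Delta P\|_{L^1}\le Ck$ and $|\widehat P(\xi)|\le Ck|\xi|^{-2}$. It follows that $\|S_k-S_0\|\le Ck$. For small $c_0$, the operator $S_k$ is therefore invertible, with $\|S_k^{-1}-S_0^{-1}\|\le Ck$.

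Now $u^s=-\Phi_k*S_k^{-1}e_\omega$, so
\[
A(\theta,\omega)=-\frac k{4\pi}\langle S_k^{-1}e_\omega,e_{-\theta}\rangle .
\]
By \eqref{cap}, $\|e_\omega-1\|_*\le C\,\mathcal C^{1/2}k|\omega|e^{4k|\omega|}$, and similarly for $e_{-\theta}$. With $c=-k\,\mathcal C/(4\pi)$, we conclude that $|c^{-1}A-1|\le Ck\ell e^{Ck\ell}$.
\end{proof}

Let $(Fg)(\hat x)=\int_{\Sp^2}u^\infty(\hat x,d)g(d)\,ds(d)$ be the far-field operator. The following lemma is a variant of the spectral results in \cite[Section 3]{XZZ1}.

\begin{lemma}\label{sign}
Let $k>0$. For a sound-soft obstacle, or a medium with $q\le0$, the form $\Rt(Fg,g)$ is negative definite on a subspace of finite codimension in $L^2(\Sp^2)$. For a medium with $q\ge0$, it is positive definite on such a subspace.
\end{lemma}

\begin{proof}
Let $Hg=\int_{\Sp^2}e_d\,g(d)\,ds(d)$. If $g\ne0$, this is a nonzero real-analytic function.

For an obstacle, choose a closed subspace $W$ of finite codimension on which $\|(S_k-S_0)\mu\|_*\le\|\mu\|/2$. Since $S_k$ is a Fredholm operator, $S_kW$ has finite codimension. The kernel of $g\mapsto Hg|_{\pa D}$ is finite-dimensional, because its elements give Dirichlet eigenfunctions of $D$. Hence there is a subspace of finite codimension whose nonzero elements $g$ satisfy $Hg|_{\pa D}=S_k\mu$ with $0\ne\mu\in W$. For these,
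\[
\Rt(Fg,g)=-\frac1{4\pi}\Rt\langle\mu,\ov{S_k\mu}\rangle\le-\frac{\|\mu\|^2}{8\pi}<0 .
\]

For a medium with $q=\pm|q|$, let $u$ be the total field for the incident wave $Hg$, and put $w=|q|^{1/2}u$. Then $w\mp Tw=|q|^{1/2}Hg$, where $Tw=k^2|q|^{1/2}\Phi_k*(|q|^{1/2}w)$ is compact on $L^2$. In particular, the linear map $g\mapsto w$ is injective. Moreover,
\[
(Fg,g)=\frac{k^2}{4\pi}\int qu\,\ov{Hg}\,dx=\pm\frac{k^2}{4\pi}(w,w\mp Tw).
\]
It remains to restrict $w$ to a subspace of finite codimension on which $\|Tw\|\le\|w\|/2$.
\end{proof}

\subsection{Proofs of Theorems \ref{rigid} and \ref{low}}

Under the hypothesis of Theorem \ref{rigid}, Lemma \ref{gauge} shows that $\lambda$ is affine. By \eqref{tr}, $u_2^\infty$ is the far-field pattern of a translate of the first scatterer. Theorem \ref{known} now gives Theorem \ref{rigid}.

For Theorem \ref{low}, translate the first scatterer so that its ball is centered at the origin. By Lemma \ref{swave}, we can fix $c_0$ so that Lemma \ref{phase} applies. Apply Lemma \ref{gauge} to $A_2$ or to $-\ov{A_2(\ov\theta,\ov\omega)}$, according to the alternative in Lemma \ref{phase}. We find that either $u_2^\infty$ or $-\ov{u_2^\infty}$ is the far-field pattern of a translate of the first scatterer. In the first case, Theorem \ref{known} completes the proof.

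In the second case, we may assume after a translation that $u_2^\infty=-\ov{u_1^\infty}$. Then
\[
\Rt u_2^\infty(d,d)=-\Rt u_1^\infty(d,d)\ne0\qquad\forall\,d\in\Sp^2,
\]
so the real parts of the forward amplitudes have opposite signs. Also
\[
\Rt(F_2g,g)=-\Rt(F_1\ov g,\ov g)\qquad\forall\,g\in L^2(\Sp^2).
\]
Two subspaces of finite codimension in $L^2(\Sp^2)$ have a nonzero common element. The last identity therefore contradicts Lemma \ref{sign} if both scatterers are sound-soft, if $q_1,q_2\ge0$, or if $q_1,q_2\le0$. This proves Theorem \ref{low}. \qed

\section{Conclusion}\label{sec6}

The modulus of the far-field pattern at a fixed frequency, even when known for all directions, does not determine a smooth non-absorbing medium in the plane up to congruence. Additional information, such as the interference data used in \cite{XZZ1,XZZ2}, is thus needed in general to recover the profile of the medium as well as its position. The same failure occurs in three dimensions for impedance screens and anisotropic media, and there it persists when all frequencies are used. For three-dimensional isotropic media and sound-soft obstacles, we have excluded ambiguities of this form at every frequency and proved uniqueness up to translation at low frequencies, under a sign condition in the case of media.

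Uniqueness for these last two classes at an arbitrary fixed frequency is not decided here. By Theorem \ref{rigid}, a counterexample would need a phase factor that does not separate as in \eqref{key}. It would also be interesting to know whether infinitely many noncongruent planar media can share the same phaseless far-field pattern.

\end{document}
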